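\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cstar}{$\mathrm{C}^*$}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Three equations that obstruct countable saturation]
{Three equations that obstruct countable saturation in abelian coronas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farah and Vignati on the failure of
countable quantifier-free saturation in coronas of abelian \cstar-algebras.
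The obstruction is a system of three equations in one unknown that has
approximate solutions and no exact solution.
\end{abstract}

\maketitle

\section{Introduction}

In a countably saturated \cstar-algebra, a countable system of conditions
that can be approximately satisfied by contractions can be satisfied exactly.
Ultrapowers owe much of their usefulness to this property. For a corona
algebra it has a further attraction: under the Continuum Hypothesis, an
infinite-dimensional countably saturated corona of a separable \cstar-algebra
has $2^{\aleph_1}$ automorphisms (see \cite{FaSh}).

Farah and Hart proved that coronas of $\sigma$-unital \cstar-algebras are
countably saturated for conditions of degree one \cite[Theorem~1.4]{FaHa}.
Stronger forms of saturation in the abelian case were studied by Eagle and
Vignati \cite{EaVi} and by Farah and Shelah \cite{FaSh}. The latter showed
that the corona of $C_0(\bbR)$ is countably saturated
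\cite[Theorem~2.5]{FaSh}, and that the corona associated with an infinite comb
is not \cite[Theorem~2.2]{FaSh}. Farah and Vignati \cite{FaVi} developed the
second argument into a general criterion, which settles the case of $\bbR^n$
for $n\geq 2$. We give a simpler proof of their theorem, in the following
form.\footnote{Spaces are Hausdorff throughout. Statement numbers for
\cite{FaVi} refer to its arXiv version.}

\begin{thm}\label{T.main}
Let $X$ be a normal locally compact space. If $X$ has a closed subspace
homeomorphic to $D\times Y$, with $D$ infinite and discrete and $Y$ connected
and noncompact, then the corona of $C_0(X)$ is not countably quantifier-free
saturated.
\end{thm}

\begin{coro}\label{C.plane}
Countable quantifier-free saturation fails in the corona of $C_0(X)$ whenever
$X$ is normal, locally compact, and contains a closed copy of $\bbR^2$. For
the corona of $C_0(\bbR^n)$, each of countable saturation and countable
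quantifier-free saturation holds exactly when $n=1$.
\end{coro}

The hypotheses need a comment. In \cite[Theorem~1]{FaVi} the space $Y$ is also
required to be $\sigma$-compact, while $X$ is only said to be locally compact.
Read literally, that statement is false (Proposition~\ref{P.plank} below). It
is derived in \cite{FaVi} from Theorem~2.1 of that paper, which assumes that
$X$ is $\sigma$-compact, and it has to be read with this assumption. Since
$\sigma$-compact spaces are normal as soon as they are locally compact,
Theorem~\ref{T.main} contains the result so read. Likewise,
Corollary~\ref{C.family} contains \cite[Theorem~2.1]{FaVi}.

The underlying idea comes from \cite[Theorem~2.2]{FaSh} and
\cite[\S 2]{FaVi}: a function that is nearly idempotent on a connected set
cannot be close to $0$ at one of its points and close to $1$ at another. The
new ingredient is the type to which this idea is applied. The type in
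\cite{FaVi} excludes the trivial solution by a condition of the form
$\|xa\|=1$. This makes a realization large somewhere near a copy of $Y$, but
not necessarily on it. The proof therefore constructs three nested
neighbourhoods of each copy, the smallest of them connected, together with two
sequences of functions adapted to these neighbourhoods and an exhaustion of
$X$ by compact sets. We use instead a linear equation that prescribes the
value of a realization at a point of the copy itself. The nested
neighbourhoods and the exhaustion are then unnecessary, and the type shrinks
to three equations. This also avoids a difficulty in the earlier argument,
since connected open neighbourhoods need not exist when $X$ is not locally
connected (consider the product of $\bbN\times\bbR$ with the Cantor set).

The whole argument is in \S\ref{S.proof}. In \S\ref{S.cor} we deduce
Theorem~\ref{T.main} and Corollary~\ref{C.plane}, and show that normality
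cannot simply be omitted.

\subsection{Coronas and types}
The corona of a \cstar-algebra $A$ is $\cQ(A)=\cM(A)/A$. For a locally compact
space $X$ it takes the form $\cQ(C_0(X))=C_b(X)/C_0(X)$, and $\dot f$ denotes
the class of $f\in C_b(X)$. We let $\bbN=\{1,2,\dots\}$.

Very little logic is needed (for background see \cite[\S 16]{Fa}). A finite
system of equations $P_i(x)=0$, where the $P_i$ are polynomials with
coefficients in a \cstar-algebra $C$, is a quantifier-free type over $C$. It
is \emph{consistent} if for every $\varepsilon>0$ some contraction $x\in C$
satisfies $\max_i\|P_i(x)\|<\varepsilon$, and it is \emph{realized} if some
contraction in $C$ solves it. If $C$ is countably quantifier-free saturated,
then every consistent type of this form is realized.

\section{A short proof}\label{S.proof}

We start from a real function that takes the value $n$ on the $n$-th connected
set. Normality will serve only to produce this function.

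\begin{theorem}\label{T.fibres}
Let $X$ be locally compact and let $h\colon X\to[1,\infty)$ be continuous.
Assume that for every $n\in\bbN$ the fibre $h^{-1}(n)$ includes a closed,
connected, noncompact set $Y_n$. Then $\cQ(C_0(X))$ is not countably
quantifier-free saturated.
\end{theorem}

\begin{proof}
For each $n$ pick $t_n\in Y_n$ and a compactly supported continuous
$b_n\colon X\to[0,1]$ that equals $1$ at $t_n$ and vanishes outside the open
set $\{|h-n|<\frac12\}$. These open sets are disjoint and form a locally
finite family. Hence
\[
a=\cos^2(\pi h),\qquad b=\textstyle\sum_n b_n,\qquad c=1/h
\]
are continuous functions from $X$ into $[0,1]$. Let $\bt(x)$ be the type
\begin{equation}\label{Eq.type}
x(\dot a-x)=0,\qquad (\dot a-x)\dot b=0,\qquad x\dot c=0.
\end{equation}

To see that $\bt$ is consistent, fix $m\in\bbN$ and let $f_m$ be equal to $0$
on $\{h\leq m+\frac12\}$ and to $a$ on $\{h\geq m+\frac12\}$. This is a
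continuous contraction, because $a$ vanishes where $h=m+\frac12$. It satisfies
\[
f_m(a-f_m)=0,\qquad
(a-f_m)b=a\textstyle\sum_{n\leq m}b_n\in C_0(X),\qquad
\|f_mc\|\leq 1/m.
\]
So $\dot f_m$ solves the first two equations, and solves the third up to $1/m$.

Suppose now that $\dot f$ realizes $\bt$ for some $f\in C_b(X)$. By the first
two equations, $|f(a-f)|<\frac14$ and $|(a-f)b|<\frac14$ outside some compact
set $K$. Since $h$ is bounded on $K$, some $Y_n$ is disjoint from $K$. As
$a=1$ on $Y_n$ and $b(t_n)=1$, we get
\[
|f|\,|1-f|<\tfrac14\ \text{ on }Y_n
\qquad\text{and}\qquad
|1-f(t_n)|<\tfrac14.
\]
The first inequality shows that $|f|$ omits the value $\frac12$ on $Y_n$, and
the second that $|f(t_n)|>\frac12$. By connectedness, $|f|>\frac12$ on all of
$Y_n$. Thus $|fc|>\frac1{2n}$ on the closed noncompact set $Y_n$, and so
$fc\notin C_0(X)$. This contradicts the third equation.
\end{proof}

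All that we used about $b$ is that $b(t_n)=1$ for all $n$ and that $b$
vanishes at infinity on each of the sets $\{h\leq r\}$. In the plane, with
coordinates $(u,v)$ and $h=1+|u|$, the coefficients in \eqref{Eq.type} can
therefore be taken to be
\[
a=\cos^2(\pi u),\qquad b=\frac1{1+|v|},\qquad c=\frac1{1+|u|}.
\]
Only one of the equations in \eqref{Eq.type} is not linear. For
$\sigma$-compact $X$ a nonlinear condition is unavoidable, by
\cite[Theorem~1.4]{FaHa}.

\section{Consequences and a limiting example}\label{S.cor}

We use the Tietze extension theorem in its unbounded form: a continuous real
function on a closed subset of a normal space extends continuously to the
whole space. If the function is at least $1$, then so is a suitable extension
(take the maximum with $1$).

\begin{proof}[Proof of Theorem~\ref{T.main}]
Passing to a countably infinite subset of $D$, we may regard $\bbN\times Y$ as
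a closed subspace of $X$. Extend the function $(n,y)\mapsto n$ to a continuous
$h\colon X\to[1,\infty)$, and apply Theorem~\ref{T.fibres} with
$Y_n=\{n\}\times Y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.plane}]
The plane has $\bbN\times\bbR$ as a closed subspace, so the first assertion
follows from Theorem~\ref{T.main}. It applies to $\bbR^n$ for every $n\geq2$.
The remaining case is the theorem of Farah and Shelah that $\cQ(C_0(\bbR))$ is
countably saturated \cite[Theorem~2.5]{FaSh}.
\end{proof}

The connected sets need not be homeomorphic to one another.

\begin{corollary}\label{C.family}
Let $X$ be normal and locally compact, and let $Y_n$, for $n\in\bbN$, be
pairwise disjoint, closed, connected, noncompact subsets of $X$. If no compact
set meets infinitely many of them, then $\cQ(C_0(X))$ is not countably
quantifier-free saturated.
\end{corollary}

\begin{proof}
By local compactness the family $(Y_n)$ is locally finite. Its union is
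therefore closed, and the function equal to $n$ on $Y_n$ is continuous on this
union. Extend it to a continuous $h\colon X\to[1,\infty)$ and apply
Theorem~\ref{T.fibres}.
\end{proof}

If nothing beyond local compactness is assumed, then no closed subspace can
obstruct saturation. The example is a version of the classical Tychonoff plank
(see \cite[8.20]{GiJe}). It rests on the standard fact that continuous
functions on $\omega_1$ are eventually constant, which is also used in
\cite[Proposition~3.2]{FaVi}.

\begin{proposition}\label{P.plank}
Every locally compact space $Z$ embeds as a closed subspace in a locally
compact space $X$ such that $\cQ(C_0(X))\cong\bbC$.
\end{proposition}

\begin{proof}
Let $S=Z\cup\{\infty\}$ be the one-point compactification of $Z$, and let
\[
P=S\times[0,\omega_1],\qquad p=(\infty,\omega_1),\qquad X=P\setminus\{p\}.
\]
Then $X$ is locally compact, $P$ is its one-point compactification, and
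$Z\times\{\omega_1\}$ is a closed copy of $Z$ in $X$. Since
$C(P)/C_0(X)\cong\bbC$, it suffices to extend a given $f\in C_b(X)$
continuously to $p$.

As $S$ is compact, $F(\alpha)=f(\cdot,\alpha)$ defines a norm-continuous map
$F\colon[0,\omega_1)\to C(S)$. For every $k\in\bbN$ there is
$\alpha_k<\omega_1$ such that the image of $[\alpha_k,\omega_1)$ under $F$ has
diameter at most $1/k$. Otherwise there would be countable ordinals
$\beta_1<\beta_2<\cdots$ with $\|F(\beta_{2j-1})-F(\beta_{2j})\|>1/k$ for all
$j$, and $F$ would be discontinuous at $\sup_j\beta_j$. Hence $F$ has a
constant value $g\in C(S)$ on $[\gamma,\omega_1)$, where
$\gamma=\sup_k\alpha_k<\omega_1$. By continuity, $f(z,\omega_1)=g(z)$ for all
$z\in Z$. Thus $f(s,\alpha)=g(s)$ at every point of $X$ with $\alpha>\gamma$,
and setting $f(p)=g(\infty)$ gives the required extension.
\end{proof}

The algebra $\bbC$ is countably saturated, because its unit ball is compact.
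Taking $Z=\bbR^2$, we see that both Theorem~\ref{T.main} and the first
assertion of Corollary~\ref{C.plane} become false if the word `normal' is
deleted.

\end{document}
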